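\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ATIME}{\mathsf{ATIME}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\dg}{\mathsf{dag}}
\newcommand{\word}{\mathsf{word}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\same}{\mathsf{same}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\sub}[2]{#1^{\downarrow #2}}

\title{The Complexity of the First-Order Theory of\\ Order-Preserving Rewrite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A term rewrite system is order-preserving if the two sides of each rule contain the same variables, once each and in the same left-to-right order. We show that the uniform first-order theory of the one-step rewrite graphs of such systems is in $\ATIME(2^{2^{\poly(n)}},O(n))$ when every rule has at most one variable. G\"oller and Lohrey proved this bound for ground rules. The larger class contains all semi-Thue systems, for which they left the existence of an elementary bound open. With any number of variables the theory is still decidable, and lies in $\ATIME(2^{2^{2^{\poly(n)}}},O(n))$. We give matching lower bounds for a fixed semi-Thue system and for a fixed system with at most two variables per rule.
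\end{abstract}

\section{Introduction}

The rewrite graph of a term rewrite system has all ground terms as vertices, and its edges are the single rewrite steps. Its first-order theory is undecidable in general, even if the rules are linear and non-erasing \cite{Tre98}. For ground rules it is decidable \cite{DT90}. G\"oller and Lohrey \cite{GL14} proved that the uniform theory of ground tree rewrite graphs, where the system is part of the input, is in $\ATIME(2^{2^{\poly(n)}},O(n))$. They also found a fixed ground system whose theory is hard for $\ATIME(2^{2^{\poly(n)}},\poly(n))$.

A ground rule replaces a whole subtree, so it cannot modify the middle of a long path. This excludes semi-Thue systems, whose rules have the form $u(x)\to v(x)$ when letters are read as unary symbols. Their theories are decidable, but whether they are elementary is listed as open in \cite[Section~7]{GL14}.

We consider linear non-erasing rules that do not permute their variables, and call them \emph{order-preserving}. The \emph{width} of a system is the largest number of variables in a rule. Ground systems have width $0$, semi-Thue systems have width $1$, and the associativity rule has width $3$. Our results are the following.
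\begin{itemize}
\item For order-preserving systems of width at most $1$, the uniform first-order theory is in $\ATIME(2^{2^{\poly(n)}},O(n))$. Thus the bound of \cite{GL14} extends to a class containing both ground and semi-Thue systems, and the open question has a positive answer.
\item For all order-preserving systems, the uniform first-order theory is in $\ATIME(2^{2^{2^{\poly(n)}}},O(n))$. To our knowledge, its decidability was not known.
\item Some fixed semi-Thue system has an $\ATIME(2^{2^{\poly(n)}},\poly(n))$-complete theory. Some fixed order-preserving system of width $2$ has an $\ATIME(2^{2^{2^{\poly(n)}}},\poly(n))$-complete theory.
\end{itemize}
Allowing rules to permute their variables gives the undecidable class of \cite{Tre98}.

As in \cite{GL14}, the upper bounds come from restricting quantifiers to small witnesses. For ground rules, a sphere in the rewrite graph can be described by independent changes to small subtrees. With variables this independence fails. For example, the rule $a\to aa$ turns $a^m$ into the same word wherever it is applied, so distant steps may have equal results. We show that periodicity is the only cause of such coincidences.

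The proof has two steps. First we shorten long periodic paths in a tree, which an Ehrenfeucht--Fra\"iss\'e game played nearby in the rewrite graph cannot detect. In the resulting tree, equality of two rewritten versions can be checked separately around each rewritten place. In the second step we use this to replace the tree by one that has the same neighbourhoods of nodes, counted up to a threshold, and few distinct subtrees. The decision procedure stores witnesses as directed acyclic graphs. The width only affects the number of neighbourhoods to be distinguished.

For the lower bounds, a token moving through a tree lets a formula read the tree as a list of very long binary numbers. This yields an interpretation of second-order logic over a large finite order.

\section{Related work}

\subsection{Theories of one-step rewriting}

The closest results are those of \cite{GL14} described above. Decidability for semi-Thue systems follows from automata constructions, which give non-elementary algorithms; see \cite{DT90,Jac96,KL05}. Kuske and Lohrey \cite{KL05} extended decidability to trace rewriting systems and showed that there the theory can be non-elementary. Undecidability holds for several restricted classes of linear systems \cite{Tre98,Mar97,STTT01,Vor02}.

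In \cite[Section~7]{GL14} the semi-Thue case is described as $2\mathsf{EXPSPACE}$-hard, with a reference to \cite{KL05}. We have not been able to confirm that statement, and we do not use it. Together with our upper bound it would imply $2\mathsf{EXPSPACE}=\ATIME(2^{2^{\poly(n)}},\poly(n))$. Section~\ref{sec:lower} proves hardness for the latter class directly.

\subsection{Locality and small witnesses}

Bounding quantifiers by means of games is the method of Ferrante and Rackoff \cite{FR79}. Lemma~\ref{lem:local} uses Gaifman's argument with scattered sets \cite{Gai82}, without constructing a normal form. Lemma~\ref{lem:hanf} is a variant of Hanf's argument \cite{Han65,FSV95}. We apply it to the trees themselves, since the rewrite graph has unbounded degree. It handles many nodes in one move at a cost in radius that is linear in their number; Kuske and Schweikardt \cite{KS17} have a bound of this kind for quantifier blocks. The barriers of Section~\ref{sec:rigid} adapt the idea from \cite{GL14} of cutting away nodes that short derivations cannot reach. Our lower bounds follow the pattern of \cite{FiR74,CH90} and \cite[Section~5]{GL14}.

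\section{Preliminaries}

\subsection{Complexity theory}

Put $\exp_2(n)=2^{2^n}$ and $\exp_3(n)=2^{\exp_2(n)}$. The class $\ATIME(t(n),a(n))$ consists of the problems decided by alternating Turing machines in time $t(n)$ with at most $a(n)$ alternations. Hardness refers to polynomial-time many-one reductions.

\subsection{Labelled graphs and first-order logic}

A \emph{labelled graph} has an edge relation $\xrightarrow{\sigma}$ for each $\sigma$ in a finite set of \emph{actions}. First-order formulas use the atoms $x=y$ and $\sigma(x,y)$. The distance $d(x,y)$ ignores directions and labels of edges. The distance between two sets or tuples is the least distance between their members, and is $\infty$ if one of them is empty.

We write $N_\rho(X)$ for the substructure induced by the elements at distance at most $\rho$ from $X$, and call $N_\rho(v)$ a \emph{ball}. The following fact is used without further comment. If an isomorphism $g:N_\rho(X)\to N_\rho(X')$ maps $X$ onto $X'$, and $d(v,X)+\rho'\le\rho$, then $g$ maps $N_{\rho'}(v)$ onto $N_{\rho'}(g(v))$.

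\subsection{Trees}

Trees are finite terms over a finite ranked alphabet $A$ that contains a constant. Nodes are identified with their addresses: the root is $\varepsilon$ and the $i$-th child of $v$ is $vi$. We write $\sub tv$ for the subtree at $v$, $|t|$ for the number of nodes, and $\dg(t)$ for the number of distinct subtrees. The height of $t$ is less than $\dg(t)$. A tree is also viewed as a structure with node labels and the $i$-th child relations.

An \emph{$m$-context} is a tree over $A\cup\{\Box\}$ with exactly $m$ leaves labelled $\Box$. These \emph{holes} are not counted as nodes. Filling the holes of $C$ from left to right gives $C[t_1,\dots,t_m]$. For a $1$-context $P$, let $P^j$ be the $j$-fold composition of $P$. Every nonempty connected set of nodes of a tree is an occurrence of a context, with holes at the children outside the set.

The \emph{bracket word} of a tree or context is given by $\word(\Box)=\Box$ and
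\[
\word(f(t_1,\dots,t_m))=f\,\word(t_1)\cdots\word(t_m)\,\bar f .
\]
Each node contributes an opening and a closing letter. These delimit its \emph{interval} in the word. Two intervals intersect only if one of the two nodes is an ancestor of the other or they are equal.

\subsection{Order-preserving rewrite graphs}

An \emph{order-preserving system} $\R$ consists of a ranked alphabet, a set of actions, and finitely many rules $\lambda\xrightarrow{\sigma}\mu$. In each rule, $\lambda$ and $\mu$ are $m$-contexts for the same $m\ge0$. The largest such $m$ is the \emph{width}. The graph $\G(\R)$ has all trees as vertices, and each rule contributes the edges
\[
C[\lambda[t_1,\dots,t_m]]\xrightarrow{\sigma}C[\mu[t_1,\dots,t_m]]
\]
for all $1$-contexts $C$ and trees $t_1,\dots,t_m$. The \emph{uniform first-order theory} of a class of systems is the set of pairs $(\R,\varphi)$ with $\R$ in the class and $\G(\R)\models\varphi$. Ranks are written in unary.

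\begin{exa}
Width $0$ gives exactly the ground tree rewrite systems of \cite{GL14}. A semi-Thue system has width $1$, over unary symbols and one constant. The rules $f(a,\Box)\to f(\Box,b)$ and $g(\Box)\to\Box$ also have width $1$. Associativity is the rule $f(f(\Box,\Box),\Box)\to f(\Box,f(\Box,\Box))$.
\end{exa}

\section{The upper bounds}

This section proves our main result.

\begin{thm}\label{thm:upper}
The uniform first-order theory of order-preserving systems is in
\begin{enumerate}
\item[(a)] $\ATIME(\exp_2(\poly(n)),O(n))$ for systems of width at most $1$, and
\item[(b)] $\ATIME(\exp_3(\poly(n)),O(n))$ for systems of arbitrary width.
\end{enumerate}
\end{thm}

Fix an input $(\R,\varphi)$ of length $n$, and let $q\ge1$ be the quantifier rank of $\varphi$.

We first remove sides of rules that consist of a single hole, by a known device (cf.\ \cite[Section~4.2.1]{DS09}). Take a new unary symbol $e$, and insert an $e$-node above every node and every hole of each tree and each side of a rule. The trees so obtained are called \emph{proper}. They are the trees in which $e$ and the old symbols alternate along every branch, starting with $e$. The new system has the same width. Proper trees form a union of connected components of its graph, and the subgraph $\G$ on them is isomorphic to the original graph. From now on $A$ and $\R$ denote the new alphabet and system. Let $p\ge1$ bound the ranks, and let $r\ge1$ bound the number of nodes in a side of a rule.

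A \emph{step} is an application of a rule in either direction. It \emph{consumes} a nonempty connected set of at most $r$ nodes and creates at most $r$ nodes. The other nodes \emph{survive}. Steps apply to contexts as well. We need three simple facts.
\begin{enumerate}
\item[(S1)] If a node and its $i$-th child both survive, the latter remains the $i$-th child of the former. A surviving root remains the root.
\item[(S2)] In the bracket word, the number of letters to the left of a surviving letter changes by at most $2r$. So does the number to its right.
\item[(S3)] If $d(s,t)\le\ell$, then $\dg(t)\le(\ell+1)\dg(s)+\ell^2r$.
\end{enumerate}
Fact (S2) holds because the rules preserve order. For (S3), a step increases the height by at most $r$, and new subtrees can be rooted only at created nodes and their ancestors. Hence each of the $\ell$ steps adds at most $\dg(s)+\ell r$ distinct subtrees.

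\subsection{A local game}

An \emph{extension} of length $\ell$ of a tuple $(x_1,\dots,x_m)$ of vertices of $\G$ is a tuple $(x_1,\dots,x_{m+\ell})$ together with an \emph{instruction} for each $i>m$. The instruction names an index $i'<i$, an action and a direction, and $x_{i'}$ must be joined to $x_i$ by an edge with this action and direction. Two extensions are \emph{parallel} if they have the same instructions. Put
\[
B_j=(8q)^j,\qquad E_j=B_0+\dots+B_{j-1}\le B_j/(4q).
\]
For tuples of equal length, let $\bar x\approx_0\bar y$ if they satisfy the same equalities between entries. Let $\bar x\approx_{j+1}\bar y$ if every extension of length at most $B_j$ of either tuple has a parallel extension of the other, such that the extended tuples are related by $\approx_j$. We think of $\approx_j$ as a game with $j$ rounds, in which Spoiler chooses extensions and Duplicator answers them.

\begin{lem}\label{lem:basic}
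\begin{enumerate}
\item[(a)] The relation $\approx_j$ is an equivalence, and $\approx_{j+1}$ refines it. It is preserved by omitting, repeating or reordering corresponding entries.
\item[(b)] If $\bar x\approx_{j+1}\bar y$, then the tuples satisfy the same atomic formulas, and for $\ell\le B_j$ we have $d(x_i,x_{i'})\le\ell$ if and only if $d(y_i,y_{i'})\le\ell$.
\item[(c)] If $\bar x\approx_j\bar y$, $\bar z\approx_j\bar z'$, $d(\bar x,\bar z)>2E_j$ and $d(\bar y,\bar z')>2E_j$, then $\bar x\bar z\approx_j\bar y\bar z'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate by induction and by considering empty extensions. For (b), extend along a path from $x_i$ to $x_{i'}$. Its last vertex equals $x_{i'}$, so the parallel path ends in $y_{i'}$.

Part (c) is clear for $j=0$. For $j+1$, split an extension according to the tuple from which each new entry descends, and answer the two parts separately. The extended parts have distance greater than $2E_{j+1}-2B_j=2E_j$ on both sides, so induction applies.
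\end{proof}

\begin{lem}\label{lem:local}
If $\bar x\approx_{2h+1}\bar y$ and $|\bar x|+h\le q$, then $\bar x$ and $\bar y$ satisfy the same formulas of quantifier rank at most $h$ in $\G$.
\end{lem}

\begin{proof}
The case $h=0$ is Lemma~\ref{lem:basic}(b). For the step from $h$ to $h+1$, let $j=2h+1$ and $\bar x\approx_{j+2}\bar y$. By symmetry it suffices to find, for each vertex $z$, a vertex $z'$ with $\bar xz\approx_j\bar yz'$. Put $\delta=2E_j$. Then $2\delta\le B_j$ and $3q\delta\le B_{j+1}$.

If $d(z,\bar x)\le3\delta$, we extend $\bar x$ along a path to $z$ and obtain $z'$ from the parallel extension. So let $d(z,\bar x)>3\delta$, and let $\mathcal C$ be the $\approx_j$-class of $z$. If some $z'\in\mathcal C$ has $d(z',\bar y)>\delta$, then Lemma~\ref{lem:basic}(c) finishes the proof.

Suppose instead that all of $\mathcal C$ lies within distance $\delta$ of $\bar y$. A subset of $\mathcal C$ with pairwise distances greater than $2\delta$ then has at most $|\bar y|\le q$ elements. Take one of maximum size, $\{z'_1,\dots,z'_m\}$, and extend $\bar y$ along shortest paths to its elements. The parallel extension gives $z_1,\dots,z_m$ within distance $\delta$ of $\bar x$ with $(z_1,\dots,z_m)\approx_{j+1}(z'_1,\dots,z'_m)$. By Lemma~\ref{lem:basic}, the $z_i$ belong to $\mathcal C$ and have pairwise distances greater than $2\delta$. Each also has distance greater than $2\delta$ from $z$. This contradicts the maximality of $m$.
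\end{proof}

We now fix the parameters
\begin{gather*}
k=2q+1,\qquad b=rB_k,\qquad D=4b,\\
\theta_0=D+1,\qquad \theta_j=(b+1)(\theta_{j-1}+1),\qquad L=\theta_k+1,\qquad \rho_j=(4b)^j\cdot2LD ,
\end{gather*}
where $j\le k$. All of them are at most $2^{\poly(n)}$. A play of the $k$-round game contains at most $B_k$ steps on each side, and these consume at most $b$ nodes altogether.

\subsection{Removing powers}

\begin{lem}\label{lem:power}
Let $C$ and $P$ be $1$-contexts with $|P|\ge1$, and let $C[P^L[s]]$ be a proper tree. Then $C[P^{L-1}[s]]$ is proper, and $C[P^{L-1}[s]]\approx_k C[P^L[s]]$.
\end{lem}

\begin{proof}
Properness is preserved because a subtree is replaced by one of its own subtrees with the same root label. With $j$ rounds left, Duplicator maintains decompositions of the current tuples
\[
x_i=C_i[P^{\theta_j}[s_i]],\qquad y_i=C_i[P^{\theta_j+1}[s_i]],\qquad \word(C_i)=u_i\Box v_i .
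\]
Here $|u_i|$ differs from $|u_1|$, and $|v_i|$ from $|v_1|$, by at most $2r$ times the number of steps played so far. This holds initially.

Let $j>0$, and let Spoiler extend either tuple. In each entry, divide the first $\theta_j$ displayed copies of $P$ into $b+1$ groups of $\theta_{j-1}+1$ consecutive copies, numbered from the top. Spoiler's steps consume at most $b$ nodes. So there is a number such that no step consumes a node of a group with this number. Let $c$ copies precede this group, and put $c'=\theta_j-c-\theta_{j-1}$. Replace each $C_i$ by $C_i[P^c]$ and each $s_i$ by $P^{c'}[s_i]$. The old entries now have decompositions of the form required for $j-1$.

Each of Spoiler's steps consumes a connected set that avoids the new displayed block. It is therefore a step in the context above the block or in the tree below it. Duplicator makes the same step on the other side. The length condition follows from (S2).

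When no round is left, put $\theta=\theta_0$ and $\word(P)=\alpha\Box\beta$, where $\alpha$ and $\beta$ are nonempty. Then
\[
\word(x_i)=u_i\,\alpha^{\theta}\,\word(s_i)\,\beta^{\theta}\,v_i,\qquad
\word(y_i)=u_i\,\alpha^{\theta+1}\,\word(s_i)\,\beta^{\theta+1}\,v_i .
\]
Suppose that $x_i=x_{i'}$. In the common word, the two displayed occurrences of $\alpha^\theta$ are offset by at most $4rB_k=\theta-1$ letters. Hence they share an interval of length $|\alpha|$. Likewise, the two occurrences of $\beta^\theta$ share an interval of length $|\beta|$. Doubling any factor of length $|\alpha|$ inside $\alpha^\theta$ gives $\alpha^{\theta+1}$, and similarly for $\beta$. So doubling the two shared intervals gives both $\word(y_i)$ and $\word(y_{i'})$, and $y_i=y_{i'}$. The converse follows in the same way, by deleting shared intervals.
\end{proof}

Call a tree \emph{power-free} if it has no subtree $P^L[s]$ with $1\le|P|\le D$.

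\subsection{Rewriting in power-free trees}\label{sec:rigid}

If $\R$ has width at most $1$, a node of a tree is a \emph{barrier} if at least two of its children are roots of subtrees with more than $2D$ nodes. For larger width, no node is a barrier. Let $F(t)$ be the forest obtained from $t$ by deleting the barriers. Neighbourhoods and distances of nodes are taken in $F(t)$ unless stated otherwise.

A \emph{history} $H$ of $t$ is an extension $x_1=t,x_2,x_3,\dots$ of the tuple $(t)$, of length at most $B_k$, in which a rule and a position are specified for each step. Let $X(H)$ be the set of nodes of $t$ that are consumed by some step of $H$. Then $|X(H)|\le b$.

\begin{lem}\label{lem:barrier}
No barrier of $t$ belongs to $X(H)$. In every entry of $H$, each barrier of $t$ has two children whose subtrees have more than $D$ nodes.
\end{lem}

\begin{proof}
While a barrier survives, each step changes the size of each subtree below it by at most $r$. So its two large subtrees keep more than $2D-b>D\ge r$ nodes. A side of a rule has at most one hole. A step consuming the barrier would therefore consume one of these subtrees entirely, which is impossible.
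\end{proof}

Let $Z\supseteq X(H)$ be a set of nodes of $t$. Its connected components are occurrences of contexts, which we list as a tuple $\bar C_1$. For a tuple $\bar C$ of contexts with the same numbers of holes, let $t[Z\leftarrow\bar C]$ be the result of replacing the components by these contexts. Each step of $H$ consumes a connected set that avoids the nodes of $t$ outside $Z$. By induction,
\begin{equation}\label{eq:support}
x_i=t[Z\leftarrow\bar C_i],
\end{equation}
where each step of $H$ acts as a step in one component of the tuple.

This allows us to transfer histories. Let $g:Z\to Z'$ be an isomorphism onto an induced substructure of a proper tree $t'$. Corresponding components are equal as contexts. Hence the trees $t'[Z'\leftarrow\bar C_i]$ form a history $g(H)$ of $t'$. It is parallel to $H$ and satisfies $X(g(H))=g(X(H))$. It depends only on the restriction of $g$ to $X(H)$, since one may take $Z=X(H)$.

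The next lemma is the key to the proof. It says that in a power-free tree, changes in different components cannot compensate for each other.

\begin{lem}\label{lem:rigid}
Let $H$ be a history of a power-free tree $t$, and let $Z=N_{\rho_0}(X(H))$. Then in \eqref{eq:support} we have $x_i=x_{i'}$ if and only if $\bar C_i=\bar C_{i'}$.
\end{lem}

\begin{proof}
Only one direction needs proof. Let $x_i=x_{i'}=z$ and $X=X(H)$. A node $v\notin X$ of $t$ survives in both trees. Let $a(v)$ and $a'(v)$ be its addresses in $x_i$ and $x_{i'}$. Both are nodes of $z$, and we call $v$ \emph{fixed} if they coincide. By (S1), a root outside $X$ is fixed, and in a connected component of $t\setminus X$ either all nodes are fixed or none is.

By (S2), the opening letters of $a(v)$ and $a'(v)$ are at most $4rB_k=D$ positions apart in $\word(z)$. The same holds for their closing letters. If the subtree at $a(v)$ has more than $D$ nodes, the two intervals therefore intersect. If moreover $v$ is not fixed, one interval properly contains the other and has at most $2D$ additional letters. Up to exchanging $a$ and $a'$, we then have
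\begin{equation}\label{eq:shift}
\sub z{a(v)}=P[\sub z{a'(v)}]\quad\text{for a $1$-context $P$ with }1\le|P|\le D.
\end{equation}

\emph{Every barrier of $t$ is fixed.} Otherwise Lemma~\ref{lem:barrier} gives \eqref{eq:shift}, and the root of $P$ has two children whose subtrees have more than $D$ nodes. One of these subtrees lies entirely in $P$, a contradiction.

\emph{Every node outside $Z$ is fixed.} Suppose that $v\notin Z$ is not fixed, and let $U$ be its component in $t\setminus X$. Then $U$ contains neither the root nor a barrier. A path in $t$ from $v$ can first leave $U$ only at a node of $X$, and up to that node it runs in $F(t)$. Since $v\notin Z$, the set $U$ contains every node within distance $\rho_0=2LD$ of $v$ in $t$.

In particular, $v$ has an ancestor $u\in U$ exactly $LD$ levels above it, and $U$ contains the subtree at $u$ down to depth $LD$. By (S1), the trees $\sub tu$, $\sub z{a(u)}$ and $\sub z{a'(u)}$ agree down to depth $LD$. They have more than $D$ nodes, and $u$ is not fixed. By \eqref{eq:shift} for $u$, the tree $\sub tu$ agrees with $P[\sub tu]$ down to depth $LD$. Iterating, it agrees with $P^L[\sub tu]$ down to that depth. All nodes of $P^L$ have depth less than $LD$. Hence $\sub tu=P^L[s]$ for some $s$, contradicting power-freeness.

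Finally, consider a component of $Z$. Its top is the root of $t$ or a child of a fixed node, and its holes are filled by subtrees with fixed roots. So the two contexts that replace it in $x_i$ and $x_{i'}$ begin at the same address of $z$ and have their holes at the same addresses. They are therefore equal.
\end{proof}

For a node $v$ of $F(t)$ and $j\le k$, let $\tp_j(v)$ be the isomorphism type of $N_{\rho_j}(v)$ with $v$ distinguished. Let $M$ bound the number of nodes in any ball of radius $2\rho_k+1$ in any forest $F(t)$, and put $T=bM+1$.

\begin{lem}\label{lem:hanf}
Let $t$ and $t'$ be proper and power-free. Call a value of $\tp_j$ \emph{frequent} if it occurs at least $T$ times in $F(t)$ and at least $T$ times in $F(t')$. Let $I_j$ and $I'_j$ be the sets of nodes of these forests at which $\tp_j$ is not frequent. If some isomorphism $N_{\rho_k}(I_k)\to N_{\rho_k}(I'_k)$ maps $I_k$ onto $I'_k$, then $t\approx_kt'$.
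\end{lem}

\begin{proof}
Since $\tp_j$ determines $\tp_{j-1}$, we have $I_{j-1}\subseteq I_j$ and $I'_{j-1}\subseteq I'_j$. With $j$ rounds left, Duplicator maintains the following invariant. The current tuples are histories $H$ of $t$ and $H'$ of $t'$, with $X=X(H)$ and $X'=X(H')$, and there is an isomorphism
\[
g:N_{\rho_j}(X\cup I_j)\to N_{\rho_j}(X'\cup I'_j)
\]
with $g(X)=X'$, $g(I_j)=I'_j$ and $g(H)=H'$. The hypothesis gives this for $j=k$. For $j=0$, the map $g$ restricts to an isomorphism $N_{\rho_0}(X)\to N_{\rho_0}(X')$. By Lemma~\ref{lem:rigid}, applied to both trees, the two tuples then satisfy the same equalities.

Let $j>0$. By symmetry, assume that Spoiler continues $H$ to a history $H_1$. Put $Y=X(H_1)\setminus X$, $W=X\cup I_j$ and $\rho=\rho_{j-1}$. Then $|X|+|Y|\le b$, the set $Y$ lies in $F(t)$ by Lemma~\ref{lem:barrier}, and
\begin{equation}\label{eq:radius}
b(2\rho+1)+\rho\le\rho_j .
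\end{equation}
Link two nodes of $W\cup Y$ if their distance is at most $2\rho+1$. Let $Y_0$ consist of the nodes of $Y$ that belong to $W$ or are joined to $W$ by a chain of links. They lie within distance $b(2\rho+1)$ of $W$, so $g$ is defined on $N_\rho(Y_0)$. The rest of $Y$ splits into link components $Y_1,\dots,Y_m$. Choose $y_i\in Y_i$ for $1\le i\le m$. Then $Y_i$ lies within distance $(b-1)(2\rho+1)$ of $y_i$, and $\tp_j(y_i)$ is frequent because $y_i\notin W$.

Successively choose $y'_i$ in $F(t')$ with $\tp_j(y'_i)=\tp_j(y_i)$ and at distance greater than $2\rho_j+1$ from
\[
X'\cup g(Y_0)\cup\{y'_1,\dots,y'_{i-1}\}.
\]
This is possible, as at most $bM<T$ nodes are excluded. Let $g_i:N_{\rho_j}(y_i)\to N_{\rho_j}(y'_i)$ be an isomorphism with $g_i(y_i)=y'_i$.

The map $g$ preserves $\tp_{j-1}$ on $I_j$, so $g(I_{j-1})=I'_{j-1}$. We claim that $g_i(Y_i)$ has distance greater than $2\rho+1$ from $I'_{j-1}$. Otherwise some $z'\in I'_{j-1}$ is within that distance. By \eqref{eq:radius}, $N_\rho(z')\subseteq N_{\rho_j}(y'_i)$. Then $g_i^{-1}(z')$ has the same $\tp_{j-1}$ as $z'$, and so belongs to $I_{j-1}\subseteq W$. It is within distance $2\rho+1$ of $Y_i$, which contradicts the definition of $Y_i$.

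Thus the sets
\[
X\cup Y_0\cup I_{j-1},\quad Y_1,\quad\dots,\quad Y_m
\]
have pairwise distances greater than $2\rho+1$, and so do their respective images under $g,g_1,\dots,g_m$. On each side, the $\rho$-neighbourhoods of these sets are disjoint and not joined by edges. The restrictions of $g,g_1,\dots,g_m$ to them combine into an isomorphism $g'$ defined on $N_\rho(X\cup Y\cup I_{j-1})$. Since $g'$ agrees with $g$ on $X$, the history $g'(H_1)$ continues $H'$. Duplicator plays it, and the invariant holds for $j-1$.
\end{proof}

\subsection{Compressing trees}

For a node $v$ of a tree, let $\tau(v)=\tp_k(v)$ if $v$ is not a barrier. For a barrier, let $\tau(v)$ record its label and the fact that it is a barrier. Let $Q$ bound the number of possible values of $\tau$, let $m_0\ge1$ be the number of trees with at most $2D$ nodes, and put
\[
K=24\,Q^2TM .
\]
The lower bound on $\dg(t')$ in the next two lemmas will keep $t'$ far away from previously chosen witnesses.

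\begin{lem}\label{lem:compress}
Let $m\ge m_0$, and let $t$ be proper and power-free with $\dg(t)>m$. Then there is a proper tree $t'\approx_kt$ with $m<\dg(t')\le Km^2$.
\end{lem}

\begin{proof}
Let $\Lambda$ consist of the $m+1$ smallest distinct subtrees of $t$, with ties broken arbitrarily. It is closed under taking subtrees and contains every subtree of $t$ with at most $2D$ nodes. Call $v$ \emph{low} if $\sub tv\in\Lambda$. We \emph{mark} the following nodes of $t$:
\begin{itemize}
\item the root of $t$, and the root of one occurrence of each member of $\Lambda$;
\item for each value of $\tp_k$ occurring at least $T$ times in $F(t)$, some $T$ nodes with this value;
\item for each other value of $\tp_k$, all nodes within distance $\rho_k+1$ of a node with this value.
\end{itemize}
The set $S$ of marked nodes has size at most $QTM+m+2$. Let $S(v)$ be the set of marked nodes in the subtree at $v$. Any two such sets are nested or disjoint, so there are at most $2|S|$ of them.

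The \emph{colour} of $v$ consists of $\tau(v)$, the set $S(v)$, and either the tree $\sub tv$ if $v$ is low or a special symbol if it is not. There are at most $2Q|S|(m+2)\le Km^2$ colours. For each colour, choose a node of that colour with a smallest subtree. Let $\rep(v)$ be the node chosen for the colour of $v$. If $v$ is marked, any other node $u$ with $S(u)=S(v)$ is a proper ancestor of $v$. Hence $\rep(v)=v$ for marked $v$.

Define $t'$, together with a map $\pi$ from its nodes to those of $t$, from the root downwards. A node $v'$ receives the label of $\pi(v')$, and
\[
\pi(\varepsilon)=\varepsilon,\qquad \pi(v'i)=\rep(\pi(v')i).
\]
The size of $\sub t{\pi(v')}$ strictly decreases along branches, so $t'$ is finite. It is proper, since its root label and its pairs of parent and child labels come from $t$. The subtree at $v'$ depends only on $\pi(v')$. Therefore $\dg(t')\le Km^2$.

\medskip\noindent\emph{Claim 1. Each marked node $v$ has exactly one preimage $\iota(v)$ under $\pi$. If $v$ and $vi$ are marked, then $\iota(vi)=\iota(v)i$.}

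The set $S(u)$ is the disjoint union of $S\cap\{u\}$ and the sets $S(ui)=S(\rep(ui))$. By induction from the leaves, the marked values of $\pi$ on the subtree at $v'$ are exactly the members of $S(\pi(v'))$, each taken once. This proves the first assertion. The second follows from $\rep(vi)=vi$.

\medskip\noindent\emph{Claim 2. If $\pi(v')$ is low, then $\sub{(t')}{v'}=\sub t{\pi(v')}$. Otherwise both subtrees have more than $2D$ nodes.}

Use induction from the leaves. If all children of $\pi(v')$ are low, the two subtrees are equal, by induction and the definition of colours. This gives the claim in that case, and it covers every low $\pi(v')$. Otherwise some $\pi(v'i)$ is not low, and the subtree at $v'i$ already has more than $2D$ nodes.

\medskip
By Claims 1 and 2, every member of $\Lambda$ is a subtree of $t'$, so $\dg(t')>m$. Claim 2 also shows that the subtree at $v'i$ has more than $2D$ nodes if and only if the subtree at $\pi(v')i$ does. Hence $v'$ is a barrier if and only if $\pi(v')$ is.

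\medskip\noindent\emph{Claim 3. For every node $v'$ of $F(t')$ we have $\tp_k(v')=\tp_k(\pi(v'))$.}

We show by induction on $\ell\le\rho_k$ that $v'$ and $\pi(v')$ have isomorphic pointed balls of radius $\ell$. For $\ell=0$ this is equality of labels. In a forest, the pointed ball of radius $\ell>0$ is determined by the label of its centre, the child numbers and directions of the edges at the centre, and the pointed balls of radius $\ell-1$ of the neighbours.

For children, $v'i$ is a barrier exactly when $\pi(v')i$ is. If they are not barriers, their balls of radius $\ell-1$ agree, by induction and because $\tau(\pi(v'i))=\tau(\pi(v')i)$.

For the parent, there is nothing to check if $v'=\varepsilon$. Let $v'=u'i$ and $u=\pi(u')$, so that $\tp_k(\pi(v'))=\tp_k(ui)$. If $u'$ is a barrier, then so is $u$, and neither $v'$ nor $\pi(v')$ has a parent in its forest. Otherwise $\pi(v')$ is the $i$-th child of a node of $F(t)$ whose ball of radius $\ell-1$ agrees with that of $u$. By induction, it agrees with that of $u'$. This proves the claim.

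\medskip
It remains to check the hypotheses of Lemma~\ref{lem:hanf}. Suppose that $t'$ has a subtree $P^L[s]$ at $v'$, with $1\le|P|\le D$. No node of this occurrence of $P^L$ is a barrier, so the occurrence lies in $N_{\rho_k}(v')$. By Claim 3, $P^L$ also occurs in $t$, a contradiction. So $t'$ is power-free.

By Claims 1 and 3, a value of $\tp_k$ that occurs at least $T$ times in $F(t)$ does so in $F(t')$, and every other value occurs equally often in both. Thus $\iota(I_k)=I'_k$. Each $u\in N_{\rho_k}(I_k)$ is marked, as are all its neighbours in $F(t)$. Moreover, $u$ and $\iota(u)$ have the same degree by Claim 3. So $\iota$ maps the neighbours of $u$ bijectively onto those of $\iota(u)$. It follows that $\iota$ restricts to an isomorphism $N_{\rho_k}(I_k)\to N_{\rho_k}(I'_k)$. Lemma~\ref{lem:hanf} gives $t\approx_kt'$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $m\ge m_0$, and let $t$ be any proper tree with $\dg(t)>m$. Then there is a proper tree $t'\approx_kt$ with $m<\dg(t')\le Km^2$.
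\end{lem}

\begin{proof}
While the current tree is not power-free and has more than $2m+D$ distinct subtrees, apply Lemma~\ref{lem:power} with some $P$ of size at most $D$. Each application reduces the number of nodes. It replaces a tree $C[P[s]]$ by $C[s]$, and
\[
\dg(C[P[s]])\le2\,\dg(C[s])+D,
\]
because a subtree of the former that does not occur in the latter is rooted in $P$ or on the path to the hole of $C$. So the number of distinct subtrees stays above $m$. When the process stops, either this number is at most $2m+D\le Km^2$, or Lemma~\ref{lem:compress} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We first estimate $K$. For arbitrary width we can take $M=(p+1)^{2\rho_k+2}$, which is at most $\exp_2(\poly(n))$.

For width at most $1$, call a node \emph{heavy} if its subtree has more than $2D$ nodes. A component of $F(t)$ without heavy nodes has at most $2D$ nodes. In any other component the heavy nodes form a path, because no node of $F(t)$ has two heavy children. The subtrees attached to a node of this path contain at most $2pD$ nodes in total. Hence we can take
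\[
M=(4\rho_k+3)(2pD+1)\le2^{\poly(n)} .
\]

A pointed ball is a context with at most $M$ nodes, one of them distinguished. The context can be written in prefix notation with at most $pM+1$ symbols. So we can take $Q=|A|+M(|A|+2)^{pM+1}$. Also $m_0\le(|A|+1)^{2D}$. Therefore $Km_0\le\exp_2(\poly(n))$ in case (a), and $Km_0\le\exp_3(\poly(n))$ in case (b).

Next we bound the quantifiers. Put $n_0=m_0$, and for $1\le i\le q$ put
\[
m_i=(2B_k+1)\,n_{i-1}+4B_k^2r,\qquad n_i=Km_i^2 .
\]
Let $\bar x$ be a tuple of $i-1$ proper trees, each with at most $n_{i-1}$ distinct subtrees, and let $t$ be any proper tree. We claim that there is a proper $t'$ with $\dg(t')\le n_i$ such that $\bar xt$ and $\bar xt'$ satisfy the same formulas of quantifier rank at most $q-i$.

If $\dg(t)\le m_i$, take $t'=t$. Otherwise Lemma~\ref{lem:shrink} gives $t'\approx_kt$ with $m_i<\dg(t')\le n_i$. By (S3), both $t$ and $t'$ have distance greater than $2B_k\ge2E_k$ from $\bar x$. Lemma~\ref{lem:basic}(c) gives $\bar xt\approx_k\bar xt'$, and Lemma~\ref{lem:local} proves the claim.

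By induction on subformulas, the truth value of $\varphi$ is unchanged if each quantifier at nesting depth $i$ ranges only over proper trees with at most $n_i$ distinct subtrees. Since $m_i\le7b^2n_{i-1}$, we have
\[
n_q\le(49\,b^4Km_0)^{2^q}.
\]
This is at most $\exp_2(\poly(n))$ in case (a), and at most $\exp_3(\poly(n))$ in case (b).

An alternating machine now evaluates $\varphi$ along its syntax tree, with $O(n)$ alternations. At a quantifier of depth $i$ it guesses, existentially or universally, a directed acyclic graph with at most $n_i$ vertices that represents a proper tree. Properness is a condition on the root and the edges of this graph.

To evaluate an atom, the machine combines the two graphs involved and merges, from the leaves upwards, the vertices that represent equal trees. This decides equality. We have $s\xrightarrow{\sigma}t$ if and only if one of the following holds:
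\begin{itemize}
\item a rule with action $\sigma$, applied at the root, turns $s$ into $t$;
\item $s=f(s_1,\dots,s_m)$ and $t=f(t_1,\dots,t_m)$, where $s_i\xrightarrow{\sigma}t_i$ for some $i$ and the other arguments are equal.
\end{itemize}
Dynamic programming over pairs of vertices decides this in polynomial time. The total time is polynomial in $n_q+n$, which proves both parts of the theorem. \qed

\section{The lower bounds}\label{sec:lower}

Both parts of Theorem~\ref{thm:upper} are matched by fixed systems. For part (a) this already follows from the ground system in \cite{GL14}. We show that words suffice as well.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(a)] There is a semi-Thue system whose rewrite graph has a first-order theory that is complete for $\ATIME(\exp_2(\poly(n)),\poly(n))$.
\item[(b)] There is an order-preserving system of width $2$ whose rewrite graph has a first-order theory that is complete for $\ATIME(\exp_3(\poly(n)),\poly(n))$.
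\end{enumerate}
\end{thm}

Membership follows from Theorem~\ref{thm:upper}. We prove hardness for both parts together, with $\kappa=1$ for (a) and $\kappa=2$ for (b).

\subsection{Interpreting second-order logic}

The alphabet of $\R_\kappa$ has a constant $\bot$, a unary symbol $\bullet$, and the eight triples $f\in\{0,1\}^3$ as symbols of rank $\kappa$. For all triples $f$ and $1\le i\le\kappa$, the rules are
\begin{gather*}
\Box\xrightarrow{\mathsf{put}}\bullet(\Box),\qquad
\bullet(f(\Box,\dots,\Box))\xrightarrow{f}\bullet(f(\Box,\dots,\Box)),\\
\bullet(f(\Box,\dots,\Box))\xrightarrow{i}f(\Box,\dots,\bullet(\Box),\dots,\Box),
\end{gather*}
where the last rule moves $\bullet$ to the $i$-th argument. So $\R_1$ is a semi-Thue system and $\R_2$ has width $2$.

\begin{lem}\label{lem:so}
Let $\Pi$ be the set of words over $\{1,\dots,\kappa\}$ of length at most $2^n$, and put $J=2^{|\Pi|}$. Given $n$ in unary and a second-order sentence $\psi$ over $<$ with binary relation variables, one can compute in polynomial time a first-order sentence that holds in $\G(\R_\kappa)$ if and only if $(\{0,\dots,J-1\},<)\models\psi$.
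\end{lem}

\begin{proof}
A tree is \emph{plain} if it does not contain $\bullet$, that is, if it has no $\mathsf{put}$-predecessor. A \emph{pointer into} a plain tree $t$ is a $\mathsf{put}$-successor of $t$. Both notions are definable, and pointers correspond bijectively to pairs $(t,v)$ with $v$ a node of a plain tree $t$. The action $i$ leads from $(t,v)$ to $(t,vi)$, and an $f$-loop tests whether $v$ has label $f$. For a pointer $x=(t,v)$, write $x\pi$ for $(t,v\pi)$ if this node exists.

Using the doubling trick of Fischer and Rabin \cite{FiR74}, define
\begin{align*}
\same_0(x,y,x',y')={}&(x=y\wedge x'=y')\vee\bigvee_{i=1}^{\kappa}\big(i(x,y)\wedge i(x',y')\big),\\
\same_{j+1}(x,y,x',y')={}&\exists z,z'\,\forall\bar u\,\Big(\big(\bar u=(x,z,x',z')\vee\bar u=(z,y,z',y')\big)\to\same_j(\bar u)\Big).
\end{align*}
The formula $\same_n$ has polynomial size. For pointers $x$ and $x'$, it says that $y=x\pi$ and $y'=x'\pi$ for some $\pi\in\Pi$. Write $x\preceq y$ for $\same_n(x,y,x,y)$.

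Call a pointer $x$ \emph{full} if every $y$ with $x\preceq y$ is labelled by a triple. Then $x\pi$ exists for all $\pi\in\Pi$. For $\pi,\pi'\in\Pi$, the word $\pi$ lexicographically precedes $\pi'$ if and only if one of the following holds: $x\pi\preceq x\pi'$ and $x\pi\ne x\pi'$; or $\kappa=2$ and some pointer $u$ satisfies $u1\preceq x\pi$ and $u2\preceq x\pi'$. So this order is definable.

For a full pointer $x$ and $c\in\{1,2\}$, read the $c$-th components of the labels of the $x\pi$ in this order, most significant bit first. This gives a number $\num_c(x)<J$. We can express $\num_c(x)<\num_{c'}(x')$ by saying that for some $\pi$ the respective bits at $x\pi$ and $x'\pi$ are $0$ and $1$, while the bits agree for all earlier words of $\Pi$. Corresponding positions are obtained from $\same_n$. Equality of the numbers is then definable too.

Let a full pointer $x$ represent the number $\num_1(x)$. Let a plain tree $t$ represent the relation consisting of all pairs $(\num_1(z),\num_2(z))$, where $z$ is a full pointer into $t$ whose label has third component $1$.

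Every number and every binary relation is represented. For each desired pair, label the addresses in $\Pi$ with its bits, with third component $1$ at the root only. Attach these blocks one below another and fill all remaining argument positions with $\bot$. The tree $\bot$ represents the empty relation.

To translate $\psi$, let element variables range over full pointers and relation variables over plain trees. Replace each atom by the polynomial-size formula for equality, order or membership of the represented objects.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the standard second-order description of alternating computations (cf.\ \cite{Sto76,CH90}). Note that $J\ge\exp_{\kappa+1}(n)$.

Take a problem in $\ATIME(\exp_{\kappa+1}(\poly),\poly)$ and a one-tape alternating machine for it in which every non-halting configuration has a successor. Given an input $w$, choose $n>|w|$, polynomial in $|w|$, so that all computations on $w$ take fewer than $J$ steps and have at most $n$ alternations.

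An \emph{existential table} is a $J\times J$ array whose rows are configurations. Each row but the last is followed by a successor configuration if it is non-halting and existential, and by a copy of itself otherwise. \emph{Universal tables} are defined dually. A table is encoded by a fixed number of binary relations on $\{0,\dots,J-1\}$. Fixed first-order formulas express that it is existential or universal, that its first row is the last row of another table, and that its last row is accepting. A formula of polynomial size expresses that its first row is the initial configuration on $w$.

A table starting in a reachable configuration runs until the machine halts or alternates. Hence $w$ is accepted if and only if there is an existential table starting in the initial configuration, such that for every universal table continuing it, there is an existential table continuing that one, and so on for $n+2$ tables, with the last row of the last table accepting. This is a second-order sentence of polynomial size, and Lemma~\ref{lem:so} completes the reduction. \qed

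\section{Open problems}

For ground systems, the proof in \cite{GL14} gives time $2^{2^{O(n)}}$. Our proof of Theorem~\ref{thm:upper}(a) has a superlinear polynomial in the top exponent, mainly because the exponents $\theta_j$ and the radii $\rho_j$ grow by an exponential factor in each round. We do not know whether a linear top exponent suffices for semi-Thue systems.

Kuske and Lohrey \cite{KL05} also treat local properties with modulo-counting quantifiers. Our games do not preserve numbers of witnesses, so the complexity of counting extensions for order-preserving systems is left open.

\end{document}
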